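\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{{\rm i}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\numberwithin{equation}{section}

\begin{document}

\title{On the instability of spectrally stable vortices of the planar NLS: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
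\maketitle

\begin{abstract}
Cuccagna and Maeda proved that, under a Fermi golden rule, spectrally stable vortices of the NLS in the plane are conditionally asymptotically stable, and hence orbitally unstable if they have an internal mode of negative energy. We give a short proof. Its core is one linear inequality, obtained from the free resolvent by compactness, which controls the radiation and the internal modes together.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\im u_t=-\Delta u+Vu+\beta(|u|^2)u,\qquad (t,x)\in\R\times\R^2,
\end{equation}
near a vortex, that is, a solution $e^{\im\omega t}\phi_\omega$ with
\begin{equation}\label{vortex}
\phi_\omega(x)=e^{\im m\arg x}\psi_\omega(|x|),\qquad \psi_\omega\text{ real valued}.
\end{equation}
The frequency ranges over an open interval $\mathcal O\subset(0,\infty)$. We fix $\omega_1\in\mathcal O$ and write $\phi=\phi_{\omega_1}$. The energy and the mass are
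\[
E(u)=\frac12\int\Big(|\nabla u|^2+V|u|^2+\int_0^{|u|^2}\beta(s)\,ds\Big)dx,\qquad Q(u)=\frac12\int|u|^2dx .
\]
We put $q(\omega)=Q(\phi_\omega)$ and $\mathrm d(u)=\inf_{\vartheta\in\R}\|u-e^{\im\vartheta}\phi\|_{H^1}$.

\begin{definition}\label{def:stab}
The vortex $\phi$ is \emph{orbitally stable} if for each $\epsilon>0$ all solutions with $u(0)$ close enough to $\phi$ in $H^1$ satisfy $\sup_{t\ge0}\mathrm d(u(t))<\epsilon$.

It is \emph{not trapped by the energy} if each $H^1$ neighborhood of $\phi$ contains a $u_0$ with $Q(u_0)=Q(\phi)$ and $E(u_0)<E(\phi)$.

It is \emph{conditionally asymptotically stable} if there are $\epsilon_0,C_0>0$ with the following property. For each solution $u\in C([0,\infty),H^1)$ with $\sup_{t\ge 0}\mathrm d(u(t))<\epsilon<\epsilon_0$ one can find $\omega_+\in\mathcal O$, $h_+\in H^1$ and a real $C^1$ function $\theta$ such that $\|h_+\|_{H^1}+|\omega_+-\omega_1|\le C_0\epsilon$ and
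\begin{equation}\label{scatt}
\lim_{t\to\infty}\|u(t)-e^{\im\theta(t)}\phi_{\omega_+}-e^{\im t\Delta}h_+\|_{H^1}=0 .
\end{equation}
\end{definition}

Vortices without unstable eigenvalues were found numerically in \cite{PW}. Extending \cite{Cu1}, Cuccagna and Maeda \cite{CM} showed that such vortices can nevertheless be unstable. Their result consists of the three statements below, whose hypotheses are recalled in Section \ref{sec:hyp}. The first two have short proofs, and we follow \cite{CM} for these.

\begin{theorem}[{\cite[Theorem 1.4]{CM}}]\label{th:inst}
Assume (H1)--(H5). If $\phi$ is conditionally asymptotically stable and not trapped by the energy, then it is orbitally unstable.
\end{theorem}

\begin{proof}
Otherwise \eqref{scatt} holds for a solution with $Q(u)=q(\omega_1)$ and $E(u)<E(\phi)$. The free wave tends to $0$ weakly in $H^1$, and strongly in $L^p$ for $2<p<\infty$. So the conservation laws give
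\[
q(\omega_1)=q(\omega_+)+Q(h_+),\qquad E(u)=E(\phi_{\omega_+})+\tfrac12\|\nabla h_+\|_{L^2}^2 .
\]
Since $\frac d{d\omega}E(\phi_\omega)=-\omega q'(\omega)$ and $q'$ does not vanish, there is an $\omega_*>0$ with $E(\phi_{\omega_+})-E(\phi)=\omega_*(q(\omega_1)-q(\omega_+))\ge0$. Thus $E(u)\ge E(\phi)$, a contradiction.
\end{proof}

\begin{proposition}[{\cite[Proposition 1.8]{CM}}]\label{prop:trap}
Under (H1)--(H11) and (H14), $\phi$ is not trapped by the energy.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:hyp}, where $\cH$ is the Hessian of $E+\omega_1Q$ at its critical point $\phi$. By (H14), the real or the imaginary part $w$ of some eigenfunction $\xi_j$ satisfies $\langle\cH w,w\rangle<0$. Also $\langle w,\phi\rangle=0$, because $\im\lambda_j\langle\xi_j,\phi\rangle=-\langle\xi_j,\cH J\phi\rangle=0$. So multiplying $\phi+\delta w$ by a factor $1+O(\delta^2)$ gives a function of mass $Q(\phi)$ and of energy $E(\phi)+\frac12\delta^2\langle\cH w,w\rangle+o(\delta^2)$.
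\end{proof}

Nearly all the work in \cite{CM} goes into the third statement, and this is the one for which we give a new proof.

\begin{theorem}[{\cite[Theorem 1.9]{CM}}]\label{th:main}
Under (H1)--(H13), $\phi$ is conditionally asymptotically stable. Hence it is orbitally unstable if (H14) holds as well.
\end{theorem}

The internal modes decay because of the nonlinear Fermi golden rule (FGR) of \cite{Si,BP,SW}. The proof in \cite{CM}, modeled on \cite{Cu2}, constructs Darboux coordinates and a Birkhoff normal form. It estimates the radiation using the $W^{k,p}$ bounds of \cite{CT} for the wave operators of the linearization. It then subtracts from the radiation the part forced by the internal modes, and inserts that part in the equations of the modes to reveal a damping term. For ground states in $\R^3$, Cuccagna and Maeda later replaced the changes of coordinates with an approximate solution, the \emph{refined profile} \cite{CM3}, a device introduced in \cite{CM2}. This is the simplest earlier treatment that we know of a large soliton with arbitrary internal modes. It still rests on the scattering theory of the linearization.

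We keep the refined profile and replace the analysis which follows it. The idea can be seen on the model $\im h_t=-\Delta h+a(t)G$, where $a$ stands for a monomial in the internal modes. If $\mathcal F$ is the unitary Fourier transform in $x$, then
\[
\|e^{-\im T\Delta}h(T)-h(0)\|_{L^2}^2=\int_{\R^2}|\mathcal FG(k)|^2\,\Big|\int_0^Te^{\im t|k|^2}a(t)\,dt\Big|^2dk .
\]
Suppose that $a$ oscillates like $e^{-\im Lt}$ and that $\mathcal FG$ does not vanish identically on the circle $|k|^2=L$. Then the right side is roughly a positive multiple of $\|a\|^2_{L^2(0,T)}$. In a conditional statement the left side is small \emph{by assumption}. So one can bound $a$ in $L^2$ without ever finding a damping term.

Proposition \ref{prop:lin} is the rigorous form of this remark. We regard the radiation and the resonant monomials as the unknowns of one linear system. Since the radiation is small at both ends of $[0,T]$, its Fourier transform in time is approximately outgoing and also approximately incoming. Away from the thresholds, a solution which is exactly outgoing and incoming is square integrable. The spectral hypotheses and the FGR both restrict such solutions, and a single compactness argument turns them into an estimate.

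The proof needs no canonical coordinates, no wave operators or dispersive estimates for an operator with a potential, no second decomposition of the radiation, and no sign in the FGR. Beyond textbook analysis, it uses the local Cauchy theory, the free Strichartz estimates and the Christ--Kiselev lemma.

Several ingredients have precedents. Orbital stability is used to determine the sign of the FGR in \cite{CMi}. In dimension one, \cite{KMM} reads the FGR as the absence of a finite energy solution of a forced linear equation, and \cite{KM,Ma,CM4} bound the internal mode by testing the equation of the radiation against a generalized eigenfunction, together with virial estimates. Local decay estimates in terms of both the initial and the final data appear for wave equations in \cite{MST}. Our use of the free resolvent is in the tradition of \cite{Ka,Ag}. The treatment of the time dependent phase adapts an idea of \cite{Be}, and the use of local smoothing in place of the endpoint Strichartz estimate comes from \cite{Mi}. What we have not found in the literature is Proposition \ref{prop:lin}, and the proof of Theorem \ref{th:main} based on it.

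Section \ref{sec:hyp} contains the hypotheses and a more precise form of Theorem \ref{th:main}. Section \ref{sec:prof} constructs the profile. Section \ref{sec:eq} reduces the theorem to Proposition \ref{prop:lin}, which is proved in Section \ref{sec:lin}. The Appendix translates the FGR hypothesis of \cite{CM} into the form used here.

\section{Hypotheses and statements}\label{sec:hyp}

We identify $\C$ with $\R^2$, so that the imaginary unit of \eqref{NLS} becomes $-J$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The equation is then $\dot u=J\nabla E(u)$. From now on $\im$ and the bar refer to the complexification $\C^2$ of $\R^2$, and $\langle\,,\rangle$ is the bilinear extension of the real $L^2$ product. We set $g(u)=\beta(|u|^2)u$ and
\[
\cL_\omega=J(\nabla^2E(\phi_\omega)+\omega),\qquad \cL=\cL_{\omega_1}=J\cH=\cL^0+B,
\]
where $\cL^0=J(-\Delta+\omega_1)$ and $B=J(V+g'(\phi))$. The essential spectrum of $\cL$ is $\sigma_e=\{\im\tau:\tau\in\R,\ |\tau|\ge\omega_1\}$. We write $N_g$ for a generalized kernel and $\mathcal S$ for the Schwartz space, and we put
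\[
\|u\|^2_{H^{k,s}}=\sum_{|\gamma|\le k}\|\langle x\rangle^s\partial^\gamma u\|_{L^2}^2,\qquad X_\pm=H^{1,\pm3}.
\]

The hypotheses are those of \cite{CM}, with the same numbering. We need (H6)--(H14) only at $\omega_1$.
\begin{itemize}
\item[(H1)] $\beta\in C^\infty(\R,\R)$ and $\beta(0)=0$.
\item[(H2)] For some $p_0$ and all $k\ge0$, $|\frac{d^k}{dv^k}\beta(v^2)|\le C_k|v|^{p_0-k-1}$ when $|v|\ge1$.
\item[(H3)] $V\ne0$ is real and smooth, and decays exponentially with all its derivatives.
\item[(H4)] The $\phi_\omega$ have the form \eqref{vortex}, solve $\nabla E(\phi_\omega)+\omega\phi_\omega=0$, and are $C^2$ in $\omega\in\mathcal O$ with values in $\mathcal S$.
\item[(H5)] $q'\neq0$ on $\mathcal O$.
\item[(H6)] $\sigma(\cL)\subset\im\R$.
\item[(H7)] $\ker\cL$ is spanned by $J\phi$, and $N_g(\cL)$ by $J\phi$ and $\partial_\omega\phi_\omega|_{\omega_1}$.
\item[(H8)] The nonzero eigenvalues of $\cL$ are semisimple.
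\item[(H9)] $\cL$ has no eigenvalue in $\sigma_e$.
\item[(H10)] The equations $\cL\psi=\pm\im\omega_1\psi$ have no nonzero solution in $L^\infty$.
\item[(H11)] The nonzero eigenvalues, with multiplicity, are $\pm\im\lambda_j$, where $0<\lambda_1\le\dots\le\lambda_{\mathbf n}<\omega_1$ and $\mathbf n\ge1$. We let $\mathbf N$ be the largest integer with $\mathbf N\lambda_1<\omega_1$.
\item[(H12)] The distinct values among the $\lambda_j$ satisfy no nontrivial integer relation whose coefficients have absolute sum at most $2\mathbf N+3$.
\end{itemize}
Let $\xi_1,\dots,\xi_{\mathbf n}$ be the basis of eigenfunctions fixed in \cite{CM}, so that $\cL\xi_j=\im\lambda_j\xi_j$. Its normalization will not matter. For $z\in\C^{\mathbf n}$ we set $a(z)=(z^\alpha)_{\alpha\in\cM}\in\C^{\cM}$, where
\[
\cM=\{\alpha\in\mathbb N_0^{\mathbf n}:\ \lambda\cdot\alpha>\omega_1,\text{ and }\lambda\cdot\alpha-\lambda_j<\omega_1\text{ whenever }\alpha_j\neq0\}.
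\]
The index $\alpha$ always runs over $\cM$, and $L$ over the values of $\lambda\cdot\alpha$. The FGR of \cite{CM} involves certain coefficients $G_{\alpha0}$ of the Birkhoff normal form, described in the Appendix. For $c\in\C^\cM$ let
\begin{equation}\label{Gamma}
\Gamma(c)=-2\sum_LL\,\Im\big\langle(\im L+0-\cL)^{-1}G_L(c),J\overline{G_L(c)}\big\rangle,\qquad G_L(c)=\sum_{\lambda\cdot\alpha=L}c_\alpha G_{\alpha0},
\end{equation}
where the boundary value of the resolvent is taken between weighted $L^2$ spaces. This is the form in \cite[Section 6]{CM}, written without diagonalizing $J$.
\begin{itemize}
\item[(H13)] No $\gamma\in\mathbb N_0^{\mathbf n}$ has $\lambda\cdot\gamma=\omega_1$, and $|\Gamma(a(z))|\ge\Gamma_0|a(z)|^2$ for some $\Gamma_0>0$ and all $z\in\C^{\mathbf n}$.
\item[(H14)] $\langle\cH\xi_j,\bar\xi_j\rangle<0$ for some $j$.
\end{itemize}

\begin{remark}
The condition $\lambda\cdot\gamma\ne\omega_1$ is tacit in \cite{CM}. It is used in Section 6 of that paper, where the sums over frequencies in $\sigma_e$ and over frequencies of modulus $>\omega_1$ are identified, and it is explicit in \cite[(H8)]{Cu2}. We make no claim without it. The inequality in \cite{CM} also prescribes the sign of $\Gamma$, which we do not need.
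\end{remark}

For $\zeta\notin\sigma_e$ the operator $(\cL^0-\zeta)^{-1}$ is a smooth Fourier multiplier of order $-2$, and $B\in\mathcal S$. If $\psi\in H^2$ and $(\cL-\zeta)\psi=G$, then $\psi=(\cL^0-\zeta)^{-1}(G-B\psi)$, and iteration gives
\begin{equation}\label{reg}
G\in H^{k,s}\ \Longrightarrow\ \psi\in H^{k+2,s}\qquad(k,s\ge0).
\end{equation}
Let $P_d=1-P_c$ be the Riesz projection of $\cL$ for the eigenvalues $0,\pm\im\lambda_j$. By \eqref{reg} and $\cL^*=-J\cL J^{-1}$, it has an integral kernel in $\mathcal S$. It is real and of finite rank.

We now give the form of the FGR which we use. By (H12), $\im\lambda\cdot\gamma\notin\sigma(\cL)$ if $|\gamma|\ge2$ and $\lambda\cdot\gamma<\omega_1$. Start from $\varphi_{e_j}=\xi_j$ for the unit multi-indices $e_j$. For $|\gamma|\ge2$ with $\lambda\cdot\gamma<\omega_1$ or $\gamma\in\cM$, define recursively
\begin{equation}\label{rec}
\begin{aligned}
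G_\gamma&=\text{the coefficient of $z^\gamma$ in }Jg\Big(\phi+\sum_{0\neq\gamma'\le\gamma,\ \gamma'\ne\gamma}z^{\gamma'}\varphi_{\gamma'}\Big),\\
\varphi_\gamma&=(\im\lambda\cdot\gamma-\cL)^{-1}G_\gamma\qquad\text{if }\lambda\cdot\gamma<\omega_1 .
\end{aligned}
\end{equation}
Here $g$ is replaced by its complexified Taylor series at $\phi$. All these functions lie in $\mathcal S$.

\begin{remark}\label{rem:formal}
Let $U=\phi+\sum_{\gamma\ne0}z^\gamma U_\gamma$ be a formal series with $U_\gamma\in H^2$ and $U_{e_j}=\xi_j$. Suppose that
\begin{equation}\label{formal}
J(\nabla E(U)+\omega_1U)-\sum_j\im\lambda_jz_j\partial_{z_j}U
\end{equation}
contains no $z^\gamma$ with $\lambda\cdot\gamma<\omega_1$. Then $U_\gamma=\varphi_\gamma$ for these $\gamma$, by induction. Hence the coefficient of $z^\alpha$ in \eqref{formal} is $G_\alpha-(\im\lambda\cdot\alpha-\cL)U_\alpha$ for $\alpha\in\cM$.
\end{remark}

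The combinations of the $G_\alpha$ which do not radiate form the subspace
\[
\cZ=\Big\{c\in\C^\cM:\ \sum_{\lambda\cdot\alpha=L}c_\alpha G_\alpha\in(\im L-\cL)H^2\ \text{ for every }L\Big\}.
\]
Let $\Pi$ be the orthogonal projection of $\C^\cM$ onto $\cZ^\perp$.

\begin{lemma}\label{lem:FGR}
Under (H1)--(H13) there is a $C_1>0$ such that
\begin{equation}\label{FGR}
|a(z)|\le C_1|\Pi a(z)|\qquad\text{for all }z\in\C^{\mathbf n}.
\end{equation}
\end{lemma}

The proof is in the Appendix. The inequality in (H13) enters only through \eqref{FGR}, which involves no normal form and could be assumed in its place. Theorem \ref{th:main} follows from the next statement, which is \cite[Proposition 2.5]{CM}. We call $(r,p)$ admissible if $1/r+1/p=1/2$ and $2<r\le\infty$.

\begin{proposition}\label{prop:main}
Assume (H1)--(H13). Let $u\in C([0,\infty),H^1)$ solve \eqref{NLS} with $\sup_{t\ge0}\mathrm d(u(t))<\epsilon$, where $\epsilon$ is small enough. Then
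\[
u(t)=e^{-J\theta(t)}\phi_{\omega(t)}+A(t)+v(t),
\]
where $\theta$ and $\omega$ are $C^1$, $|\omega(t)-\omega_1|\lesssim\epsilon$, and $\|v\|_{L^r([0,\infty),W^{1,p})}\le C_r\epsilon$ for each admissible pair. As $t\to\infty$, $\omega(t)$ converges, $A(t)\to0$ in $\mathcal S$, and $e^{tJ\Delta}v(t)$ converges in $H^1$.
\end{proposition}

\section{Refined profile and modulation}\label{sec:prof}

The following lemma is a variant of the refined profile of \cite{CM3}. It allows multiple eigenvalues to split as $\omega$ varies. For a vector field $Y=(Y_0,Y_1,\dots,Y_{\mathbf n})$ with values in $\R\times\C^{\mathbf n}$ we write $\partial_Y=Y_0\partial_\omega+\sum_j(Y_j\partial_{z_j}+\bar Y_j\partial_{\bar z_j})$.

\begin{lemma}\label{lem:prof}
There are polynomials $\Phi,\Theta,Y$ in $(z,\bar z)$, smooth in $\omega$ near $\omega_1$ and with values in $\mathcal S(\R^2,\R^2)$, $\R$ and $\R\times\C^{\mathbf n}$ respectively, such that
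\[
\Phi(\omega,0)=\phi_\omega,\qquad\Theta(\omega,0)=\omega,\qquad\partial_{z_j}\Phi(\omega_1,0)=\xi_j,
\]
and such that, near $(\omega_1,0)$,
\begin{gather}
\cR:=J(\nabla E(\Phi)+\Theta\Phi)-\partial_Y\Phi=\sum_\alpha(z^\alpha G_\alpha+\bar z^\alpha\bar G_\alpha)+\cR_1,\label{R}\\
\|\cR_1\|_{X_+}+\sum_\alpha|\partial_Yz^\alpha-\im(\lambda\cdot\alpha)z^\alpha|\lesssim(|\omega-\omega_1|+|z|)\,|a(z)|.\label{R1}
\end{gather}
\end{lemma}

\begin{proof}
We work with $\Phi\in H^{4,6}$ and $\cR\in H^{2,6}$. The map $\nabla E$ is smooth between these spaces. We call $\lambda\cdot(\mu-\nu)$ the \emph{frequency} of $z^\mu\bar z^\nu$, and we call a frequency $\tau$ \emph{low} if $|\tau|<\omega_1$. We require that
\begin{equation}\label{rule}
\text{$\Phi$ has only low frequencies,\quad $\Theta,Y_0$ have frequency $0$,\quad $Y_j$ has frequency $\lambda_j$.}
\end{equation}
We remove the low frequencies from the Taylor expansion of $\cR$ in $(z,\bar z)$, degree by degree.

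\emph{Degrees $0$ and $1$.} By \eqref{vortex}, $\phi_\omega$ solves $\nabla E(u)+\omega u+\langle u,J\phi\rangle J\phi=0$. The linearization of this equation at $(\omega_1,\phi)$ is Fredholm of index $0$, and is injective by (H7). So $\phi_\omega$ is $C^\infty$ in $\omega$. Let $\xi_j(\omega)$ be the image of $\xi_j$ under the Riesz projection of $\cL_\omega$ for a small circle around $\im\lambda_j$. Then
\[
\cL_\omega\sum_jz_j\xi_j(\omega)=\sum_j(\Lambda(\omega)z)_j\,\xi_j(\omega),
\]
where the matrix $\Lambda$ is smooth, $\Lambda(\omega_1)=\im\,{\rm diag}(\lambda_j)$, and $\Lambda_{jk}=0$ unless $\lambda_j=\lambda_k$. The choice
\[
\Phi=\phi_\omega+\sum_j\big(z_j\xi_j(\omega)+\bar z_j\bar\xi_j(\omega)\big),\qquad\Theta=\omega,\qquad Y=Y^{1}:=(0,\Lambda(\omega)z)
\]
obeys \eqref{rule} and gives $\cR=O(|z|^2)$.

\emph{Degrees $d=2,\dots,\mathbf N+1$.} Add to $(\Phi,\Theta,Y)$ homogeneous polynomials $(\Psi,\vartheta,y)$ of degree $d$ which obey \eqref{rule}. The terms of $\cR$ of lower degree do not change, and the term of degree $d$ changes by
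\[
\mathcal T_\omega(\Psi,\vartheta,y)=(\cL_\omega-\partial_{Y^1})\Psi+\vartheta J\phi_\omega-y_0\partial_\omega\phi_\omega-\sum_j\big(y_j\xi_j(\omega)+\bar y_j\bar\xi_j(\omega)\big).
\]
The operator $\mathcal T_\omega$ maps into the space of real, $H^{2,6}$ valued, homogeneous polynomials of degree $d$ with low frequencies. It is onto for $\omega=\omega_1$. Indeed, on the coefficient of a monomial of frequency $\tau$ the first term acts as $\cL-\im\tau$, the other terms contribute an arbitrary element of $N_g(\cL-\im\tau)$, and by \eqref{reg}
\[
H^{2,6}=(\cL-\im\tau)H^{4,6}+N_g(\cL-\im\tau)\qquad\text{for }|\tau|<\omega_1 .
\]
As the spaces are Hilbert spaces, $\mathcal T_\omega$ has a bounded right inverse, smooth in $\omega$ near $\omega_1$. We use it to cancel the low frequencies of degree $d$.

Each homogeneous part $\Psi$ of $\Phi$ now solves an equation in which $(J(-\Delta+\omega)-\partial_{Y^1})\Psi$ equals a decaying potential times $\Psi$, plus terms built from the parts of lower degree. On low frequencies this operator has an invertible symbol for $\omega$ near $\omega_1$. The iteration which gave \eqref{reg} therefore shows that $\Psi$ is smooth in $\omega$ with values in $\mathcal S$.

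\emph{The remainder.} Put $\omega=\omega_1$ and discard the monomials containing $\bar z$. By \eqref{rule} and (H12), $\Theta$ becomes $\omega_1$ and $\partial_Y$ becomes $\sum\im\lambda_jz_j\partial_{z_j}$. So at $\omega_1$ the coefficient of $z^\alpha$ in $\cR$ is $G_\alpha$, by Remark \ref{rem:formal}, and each monomial of $\partial_Yz^\alpha-\im(\lambda\cdot\alpha)z^\alpha$ contains $\bar z$. The latter polynomial has frequency $\lambda\cdot\alpha>\omega_1$ for every $\omega$.

By the first part of (H13), $\cM$ is the set of minimal elements of $\{\gamma:\lambda\cdot\gamma\ge\omega_1\}$. Hence a monomial whose frequency is not low is either some $z^\alpha$ or $\bar z^\alpha$, or is $O(|z||a(z)|)$. Moreover $a(z)$ contains a power of each $z_j$ of degree at most $\mathbf N+1$, so that
\begin{equation}\label{za}
|z|^{\mathbf N+1}\lesssim|a(z)|\qquad\text{for }|z|\le1 .
\end{equation}
Thus the Taylor remainder $O(|z|^{\mathbf N+2})$ of $\cR$ is also $O(|z||a(z)|)$, and \eqref{R1} follows.
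\end{proof}

Now let $u$ be as in Proposition \ref{prop:main}. The derivative of $P_d(e^{J\theta}\phi-\Phi(\omega,z))$ in $(\theta,\omega,z)$ at $(0,\omega_1,0)$ is an isomorphism onto the real part of ${\rm Ran}\,P_d$. We have $u\in C^1([0,\infty),H^{-1})$. So the implicit function theorem and gauge invariance give $C^1$ functions $\theta,\omega,z$ of $t\ge0$ such that
\begin{equation}\label{mod}
u=e^{-J\theta}(\Phi(\omega,z)+f),\qquad P_df=0,\qquad|\omega-\omega_1|+|z|+\|f\|_{H^1}\lesssim\epsilon .
\end{equation}

\section{Equations}\label{sec:eq}

We use three standard results.
\begin{itemize}
\item Under (H1)--(H3), equation \eqref{NLS} is locally well posed in $H^1$. Solutions in $C(I,H^1)$ are unique, conserve $E$ and $Q$, lie in $L^r_{loc}(I,W^{1,p})$ for admissible $(r,p)$, and can be continued as long as they are bounded in $H^1$ \cite[Chapter 4]{Ca}.
\item The free Strichartz estimate $\|e^{\im t\Delta}h\|_{L^rL^p}\le C_r\|h\|_{L^2}$ holds for admissible $(r,p)$ \cite[Chapter 2]{Ca}.
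\item If $h\mapsto\int K(t,s)h(s)\,ds$ is bounded from a Banach space valued $L^2(\R)$ to a Banach space valued $L^r(\R)$ with $r>2$, then so is $h\mapsto\int_{s<t}K(t,s)h(s)\,ds$ \cite{CK}.
\end{itemize}
We also need the classical smoothing estimate
\begin{equation}\label{smooth}
\|e^{\im t\Delta}h\|_{L^2(\R,H^{k,-3})}\lesssim\|h\|_{H^k},\qquad k=0,1.
\end{equation}
To see it, note that $t\mapsto e^{\im t\Delta}h(x)$ is a multiple of the Fourier transform of $\sigma\mapsto1_{\sigma>0}\int_{S^1}e^{\im\sqrt\sigma x\cdot e}\mathcal Fh(\sqrt\sigma e)\,de$. The $L^2$ norm of this function is $O(\|h\|_{L^2})$, uniformly in $x$.

By the dual of \eqref{smooth} and the last two results above, a solution of $\dot v=-J\Delta v+S+F$ on $[0,T)$ satisfies
\begin{equation}\label{str}
\|v\|_{L^rW^{1,p}}\le C_r\big(\|v(0)\|_{H^1}+\|S\|_{L^2X_+}+\|F\|_{L^1H^1}\big).
\end{equation}
If $T=\infty$ and the right side is finite, the dual of \eqref{smooth} also shows that $e^{tJ\Delta}v(t)$ converges in $H^1$.

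Set $\cG c=P_c\sum_\alpha c_\alpha G_\alpha$ for $c\in\C^\cM$. Here is the main estimate.

\begin{proposition}\label{prop:lin}
There are $\eta,C>0$ such that the following holds for every $T>0$. Let $f\in C([0,T],H^1(\R^2,\R^2))$, $a\in C^1([0,T],\C^\cM)$ and $\ell\in C([0,T],[-\eta,\eta])$ satisfy
\begin{equation}\label{sys}
\dot f=\cL f+\ell Jf+\cG a+\overline{\cG a}+F_1+F_2,\qquad\dot a_\alpha=\im(\lambda\cdot\alpha)a_\alpha+b_\alpha ,
\end{equation}
with $P_df=0$ and $|a|\le C_1|\Pi a|$ at all times. Then, with all norms taken on $[0,T]$,
\[
\|a\|_{L^2}+\|f\|_{L^2X_-}\le C\cE,
\]
where $\cE:=\|f\|_{L^\infty H^1}+\|a\|_{L^\infty}+\|b\|_{L^2}+\|F_1\|_{L^2X_+}+\|F_2\|_{L^1H^1}$.
\end{proposition}

\begin{proof}[Proposition \ref{prop:lin} implies Proposition \ref{prop:main}]
Insert \eqref{mod} in the equation. With $\ell=\dot\theta-\omega_1$ and $\mathbf m=(\dot\theta-\Theta,(\dot\omega,\dot z)-Y)$ we get
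\begin{equation}\label{eqf}
\dot f=\cL f+\ell Jf+\cR+JN+W\mathbf m,
\end{equation}
where
\[
N=g(\Phi+f)-g(\Phi)-g'(\phi)f,\qquad W\mathbf m=(\dot\theta-\Theta)J\Phi-\partial_{(\dot\omega,\dot z)-Y}\Phi .
\]

We split $N=N_1+N_2+g(f)$, where $N_1=(g'(\Phi)-g'(\phi))f$ and
\[
N_2=\int_0^1\!\!\int_0^1(1-s)\,g'''(s'\Phi+sf)[\Phi,f,f]\,ds\,ds' .
\]
By (H1) and (H2), $g(u)=O(|u|^3)$ at $0$ and the derivatives of $g$ grow at most polynomially. So for some $k\ge3$
\begin{align*}
|N_2|+|\nabla N_2|&\lesssim\langle x\rangle^{-6}(|f|+|f|^k)(|f|+|\nabla f|),\\
|g(f)|+|\nabla g(f)|&\lesssim(|f|^2+|f|^k)(|f|+|\nabla f|).
\end{align*}
The Gagliardo--Nirenberg inequality and $\|f\|_{H^1}\lesssim1$ give $\|f\|_{L^{4k}}^k\lesssim\|f\|_{L^4}$ and $\|f\|_{L^{3k}}^k\lesssim\|f\|_{L^6}^2$. Therefore
\begin{equation}\label{N}
\|N_1\|_{X_+}\lesssim\epsilon\|f\|_{X_-},\qquad\|N_2\|_{X_+}\lesssim\|f\|_{W^{1,4}}^2,\qquad\|g(f)\|_{H^1}\lesssim\|f\|^3_{W^{1,6}} .
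\end{equation}
Also $|N|\lesssim(\epsilon+|f|+|f|^k)|f|$, so the Cauchy--Schwarz and Sobolev inequalities give $\|P_dJN\|_{X_+}\lesssim\epsilon\|f\|_{X_-}$.

At $(\omega,z)=(\omega_1,0)$ the linear map $W$ is injective with range in ${\rm Ran}\,P_d$. Hence $|\mathbf m|\lesssim\|P_dW\mathbf m\|_{X_+}$ and $\|P_cW\mathbf m\|_{X_+}\lesssim\epsilon|\mathbf m|$. Write $a=a(z(t))$. Applying $P_d$ to \eqref{eqf} and using $|\ell|\lesssim|\mathbf m|+\epsilon$, we find
\[
|\mathbf m|\lesssim|a|+\epsilon\|f\|_{X_-},\qquad|\ell|\lesssim\epsilon .
\]
Applying $P_c$ to \eqref{eqf} we obtain the first equation in \eqref{sys}, with
\[
F_1=J(N_1+N_2)+P_c(\cR_1+W\mathbf m)-P_d(\ell Jf+JN),\qquad F_2=Jg(f).
\]
Since $|\alpha|\ge2$, we have $\dot a_\alpha=\partial_Yz^\alpha+O(|z||\mathbf m|)$. Thus \eqref{R1} and \eqref{N} yield
\[
|b|+\|F_1\|_{X_+}\lesssim\epsilon(|a|+\|f\|_{X_-})+\|f\|_{W^{1,4}}^2 .
\]

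By \eqref{FGR} we may apply Proposition \ref{prop:lin}. We may also apply \eqref{str} to $v=e^{-J\theta}f$, which solves
\[
\dot v=-J\Delta v+e^{-J\theta}(Bf+\cG a+\overline{\cG a}+F_1)+e^{-J\theta}F_2 .
\]
Let $\mathcal X(T)=\|a\|_{L^2}+\|f\|_{L^2X_-}+\|f\|_{L^4W^{1,4}}+\|f\|_{L^3W^{1,6}}$, with norms on $[0,T]$. The two estimates give, uniformly in $T$,
\[
\mathcal X\lesssim\cE\lesssim\epsilon+\epsilon\mathcal X+\mathcal X^2+\mathcal X^3 .
\]
As $\mathcal X$ is continuous and $\mathcal X(0)=0$, we conclude that $\mathcal X(\infty)\lesssim\epsilon$. Now \eqref{str} and the sentence after it give all the Strichartz bounds for $v$ and a limit $e^{tJ\Delta}v(t)\to h_+$ in $H^1$.

The function $|a|^2$ is integrable and has a bounded derivative, so it tends to $0$. Then $z\to0$ by \eqref{za}, and $A:=e^{-J\theta}(\Phi-\phi_\omega)\to0$ in $\mathcal S$. Finally $v(t)$ tends weakly to $0$, so $Q(u(0))=q(\omega(t))+Q(h_+)+o(1)$. By (H5), $\omega(t)$ converges.
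\end{proof}

\section{Proof of Proposition \ref{prop:lin}}\label{sec:lin}

Functions on $[0,T]$ are extended by zero, and $\hat f(\tau)=\int e^{-\im\tau t}f(t)\,dt$. The first lemma concerns the free equation only. It expresses the outgoing and incoming conditions in a form which stays regular at the thresholds, where the planar resolvent diverges.

\begin{lemma}\label{lem:free}
There are compact linear operators $K_\pm(\tau):X_-\times X_+\to X_-$, norm continuous in $\tau\in\R$ and tending to $0$ in norm as $|\tau|\to\infty$, with the following properties.
\begin{itemize}
\item[(1)] If $\psi=K_+(\tau)(\psi,S)=K_-(\tau)(\psi,S)$, then $(\im\tau-\cL^0)\psi=S$. Moreover $\psi\in H^2$ if $|\tau|\neq\omega_1$, and $\psi\in L^\infty$ if $|\tau|=\omega_1$.
\item[(2)] If $f\in C([0,T],H^1)$ solves $\dot f=\cL^0f+\ell Jf+S+F$ with $\ell\in C([0,T],[-\eta,\eta])$, then
\[
\|\hat f-K_\pm(\hat f,\hat S)\|_{L^2X_-}\le C\big(\|f\|_{L^\infty H^1}+\|F\|_{L^1H^1}\big)+o(1)\big(\|f\|_{L^2X_-}+\|S\|_{L^2X_+}\big).
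\]
Here $C$ is fixed, and $o(1)$ depends only on $\eta$ and tends to $0$ with it.
\end{itemize}
\end{lemma}

\begin{proof}
The two eigenspaces of $J$ decouple, and they are exchanged by conjugation together with $\tau\mapsto-\tau$. As $H^2\subset L^\infty$, it suffices to treat scalar functions with $J=\im$, for which the only threshold is $\tau=\omega_1$. With $\sigma=\tau-\omega_1$ we have $\im\tau-\cL^0=-\im(-\Delta-\sigma)$.

For $\Im w>0$ the kernel of $(-\Delta-w^2)^{-1}$ is $\frac\im4H_0^{(1)}(w|x-y|)$. On $\{\Im w\ge0\}\setminus\{0\}$ the Hankel function is continuous and satisfies
\[
|H_0^{(1)}(w)|\lesssim|w|^{-1/2},\qquad\tfrac\im4H_0^{(1)}(w)=-\tfrac1{2\pi}\log w+{\rm const}+O(|w|).
\]
We estimate the kernels, multiplied by $\langle x\rangle^{-3}\langle y\rangle^{-3}$, in Hilbert--Schmidt norm, and use that convolutions commute with $\nabla$. This shows that for $\sigma\ne0$ the limits
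\[
R_\pm=\lim_{\delta\downarrow0}R_\pm^\delta,\qquad R_\pm^\delta=(\im\tau\pm\delta-\cL^0)^{-1},
\]
exist as compact operators $X_+\to X_-$, are continuous in $\sigma$, and have norm $O(|\sigma|^{-1/2})$. It also shows that, as $\sigma\to0$,
\[
R_\pm S=\im c_\pm(\sigma)\int S\,dx+\im\mathcal IS+O(|\sigma|^{1/2}\|S\|_{X_+}),
\]
where $c_\pm(\sigma)=\frac1{4\pi}\log\frac1{|\sigma|}+O(1)$ is a scalar and $\mathcal IS=-\frac1{2\pi}\log|\cdot|*S$.

The divergent term is a constant function of $x$, so we rescale the constants. Let $P_0\psi$ be the constant function equal to the mean of $\psi$ on the unit disc, and let $\kappa(\sigma)=(1+\log_+(1/|\sigma|))^{-1}$. For $\sigma\neq0$ define $K_\pm$ by
\begin{equation}\label{K}
\psi-K_\pm(\tau)(\psi,S)=\big(1-P_0+\kappa(\sigma)P_0\big)(\psi-R_\pm S).
\end{equation}
As $\sigma\to0$ these operators converge in norm, and the limit is given by
\begin{equation}\label{K0}
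\psi-K_\pm(\omega_1)(\psi,S)=(1-P_0)(\psi-\im\mathcal IS)-\frac\im{4\pi}\int S\,dx .
\end{equation}
So the $K_\pm$ are compact and continuous. They vanish at infinity because $\kappa=1$ for $|\sigma|\ge1$.

(1) Let $\sigma\ne0$. The first factor on the right of \eqref{K} is invertible, so $\psi=R_+S=R_-S$. For $\sigma<0$ this gives $\psi\in H^2$ at once. For $\sigma>0$, the identity $R_+S=R_-S$ says that $\mathcal FS$ vanishes on the circle $|k|^2=\sigma$. Since $\mathcal FS\in C^1\cap L^2$, the function $\mathcal F\psi=\im\mathcal FS/(|k|^2-\sigma)$ is bounded near that circle, and again $\psi\in H^2$.

Let $\sigma=0$. Applying $P_0$ to \eqref{K0} gives $\int S\,dx=0$, and then $\psi=\im\mathcal IS+{\rm const}$. This function solves the equation. It is bounded because $S\in X_+$ has mean zero and
\[
\big|\log|x-y|-\log\langle x\rangle\big|\le C+\log\langle y\rangle+\log_+(1/|x-y|).
\]

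(2) Suppose first that $\ell=0$. On the whole time axis we have $\dot f-\cL^0f=S+\mu$, where $\mu=F\,dt+f(0)\delta_0-f(T)\delta_T$. This $H^1$ valued measure has total variation $\|\mu\|\le2\|f\|_{L^\infty H^1}+\|F\|_{L^1H^1}$. Taking Fourier transforms,
\[
\hat f-R_\pm^\delta\hat S\mp\delta R_\pm^\delta\hat f=R_\pm^\delta\hat\mu .
\]
The right side is the transform of $\pm\int_{\pm(t-s)>0}e^{-\delta|t-s|}e^{(t-s)\cL^0}d\mu(s)$. By \eqref{smooth} and Minkowski's inequality, its $L^2X_-$ norm is $O(\|\mu\|)$. For each $\tau$, $\delta R_\pm^\delta\to0$ strongly in $H^1$ as $\delta\downarrow0$. So Fatou's lemma gives $\|\hat f-R_\pm\hat S\|_{L^2X_-}\lesssim\|\mu\|$. By \eqref{K} this proves (2) without the $o(1)$ term.

For general $\ell$, put $\rho(t)=\int_0^t\ell$ and apply this to $e^{-\im\rho}f$. If $K_\pm(D_t)$ denotes the Fourier multiplier in time, we get
\[
\|f-e^{\im\rho}K_\pm(D_t)e^{-\im\rho}(f,S)\|_{L^2X_-}\lesssim\|f\|_{L^\infty H^1}+\|F\|_{L^1H^1}.
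\]
It remains to show that $e^{\im\rho}K_\pm(D_t)e^{-\im\rho}-K_\pm(D_t)$ has norm $o(1)$ on $L^2$. Now $K_\pm$ is a uniform limit of smooth compactly supported symbols, so by Plancherel's theorem it suffices to consider one such symbol. Let $\mathcal K(t)$ be its convolution kernel. The difference has the kernel $(e^{\im(\rho(t)-\rho(s))}-1)\mathcal K(t-s)$, and hence has norm at most $\eta\int|t|\,\|\mathcal K(t)\|\,dt$.
\end{proof}

For $\tau\in\R$, $\psi\in X_-$ and $c\in\C^\cM$ set
\[
D(\tau,\psi,c)=\sum_\pm\|\psi-K_\pm(\tau)(\psi,B\psi+\cG c)\|_{X_-}+\sum_\alpha\min\{1,|\tau-\lambda\cdot\alpha|\}\,|c_\alpha| .
\]

\begin{lemma}\label{lem:stat}
There is a $C>0$ such that, for all $\tau,\psi,c$ with $P_d\psi=0$,
\begin{equation}\label{stat}
\|\psi\|_{X_-}\le C|c|+CD(\tau,\psi,c),\qquad|\Pi c|\le\frac{|c|}{2C_1}+CD(\tau,\psi,c).
\end{equation}
\end{lemma}

\begin{proof}
Consider any sequence with $P_d\psi_n=0$, $\|\psi_n\|_{X_-}+|c_n|=1$ and $D(\tau_n,\psi_n,c_n)\to0$. We claim that a subsequence of $c_n$ converges to some $c\in\cZ\setminus\{0\}$.

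If $|\tau_n|\to\infty$ along a subsequence, then $c_n\to0$ and $\psi_n\to0$ along it, which is impossible. So we may assume that $\tau_n\to\tau$ and $c_n\to c$. Since $K_+$ is continuous and compact, we may also assume that $\psi_n\to\psi$ in $X_-$. Then $(\psi,c)\neq0$, $P_d\psi=0$ and $D(\tau,\psi,c)=0$. Hence $c_\alpha=0$ unless $\lambda\cdot\alpha=\tau$, and Lemma \ref{lem:free}(1) gives
\[
(\im\tau-\cL)\psi=\cG c,
\]
with $\psi\in H^2$ if $|\tau|\neq\omega_1$ and $\psi\in L^\infty$ otherwise. If $c=0$, then $\psi=0$ by $P_d\psi=0$, (H10) or (H9), according as $|\tau|$ is less than, equal to or greater than $\omega_1$. So $c\neq0$. It follows that $\tau>\omega_1$ and $\psi\in H^2$. Since $\im\tau-\cL$ is invertible on ${\rm Ran}\,P_d$, we get $\sum c_\alpha G_\alpha\in(\im\tau-\cL)H^2$. Thus $c\in\cZ$, as claimed.

If the first inequality in \eqref{stat} failed for every $C$, there would be such a sequence with $c_n\to0$. If the second failed, there would be one with $|\Pi c_n|\ge|c_n|/(2C_1)$. Both contradict the claim.
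\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Let $\mathcal Y=\|a\|_{L^2}+\|f\|_{L^2X_-}$, which is finite. By \eqref{sys},
\[
\im(\tau-\lambda\cdot\alpha)\hat a_\alpha=\hat b_\alpha+a_\alpha(0)-e^{-\im\tau T}a_\alpha(T).
\]
Since $\min\{1,|\tau|^{-1}\}$ is bounded and square integrable, it follows that
\[
\big\|\min\{1,|\tau-\lambda\cdot\alpha|\}\,\hat a_\alpha\big\|_{L^2(\R)}\lesssim\cE .
\]
In particular $\|\hat a\|_{L^2(\R_-)}\lesssim\cE$, so the transform of $\overline{\cG a}$ is $O(\cE)$ in $L^2(\R_+,X_+)$. Lemma \ref{lem:free}(2), with $S=Bf+\cG a+\overline{\cG a}+F_1$ and $F=F_2$, now gives
\[
\mathcal D:=\|D(\tau,\hat f(\tau),\hat a(\tau))\|_{L^2(\R_+)}\le C\cE+o(1)\mathcal Y .
\]
The assumption $|a|\le C_1|\Pi a|$, Plancherel's theorem and the second inequality in \eqref{stat} yield
\[
\|\hat a\|_{L^2(\R)}\le C_1\|\Pi\hat a\|_{L^2(\R)}\le\tfrac12\|\hat a\|_{L^2(\R)}+C(\mathcal D+\cE).
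\]
Since $f$ is real, $\hat f(-\tau)=\overline{\hat f(\tau)}$. So the first inequality in \eqref{stat} gives $\|f\|_{L^2X_-}\lesssim\|a\|_{L^2}+\mathcal D$. Altogether $\mathcal Y\le C\cE+o(1)\mathcal Y$, and we take $\eta$ small.
\end{proof}

\appendix
\section{Appendix: proof of Lemma \ref{lem:FGR}}

The coordinates of \cite{CM} appear here only because (H13) is stated in terms of them. We first recall what the $G_{\alpha0}$ are; see \cite[Proposition 4.3 and (5.4)--(5.5)]{CM}. On the surface $Q(u)=q(\omega_1)$ those coordinates read $u=e^{-J\vartheta}U(z,f)$, where $P_df=0$ and
\[
U(z,f)=\phi+\sum_j(z_j\xi_j+\bar z_j\bar\xi_j)+f+\text{higher order terms}.
\]
At $f=0$ the NLS has the form
\[
\dot\vartheta=\Theta'(z),\qquad\dot z=Y'(z)+O(|z|^{2\mathbf N+1}),\qquad\dot f=-\im\sum z^\mu\bar z^\nu G_{\mu\nu}+O(|z|^{2\mathbf N+1}).
\]
Here $Y_j'$ is a polynomial of frequency $\lambda_j$ with linear part $\im\lambda_jz_j$, and the last sum contains no low frequency. This defines the $G_{\alpha0}$. These functions, and the Taylor coefficients of $U(z,0)$, lie in $H^{k,k}$ with $k$ as large as we wish.

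Write out $\dot u=J\nabla E(u)$ at $f=0$ and expand in $(z,\bar z)$. Keep only the monomials $z^\gamma$ with $\lambda\cdot\gamma<\omega_1$ or $\gamma\in\cM$. The discarded monomials span an ideal, which contains the error terms since $2\mathbf N+1>\mathbf N+1$. With $\partial=\sum\im\lambda_jz_j\partial_{z_j}$ and $U=U(z,0)$ we obtain, using (H12),
\[
J(\nabla E(U)+\Theta'U)-\partial U=-\im\sum_\alpha z^\alpha G_{\alpha0} .
\]
The terms of degree $0$ and $1$ show that $\Theta'=\omega_1+O(z^2)$. Since all $\lambda_j$ are positive, there is a scalar polynomial $\chi=O(z^2)$ with $\partial\chi=\Theta'-\omega_1$. By gauge invariance, $\tilde U=e^{-J\chi}U$ satisfies the same identity with $\omega_1$ in place of $\Theta'$. Remark \ref{rem:formal} now gives
\begin{equation}\label{comp}
-\im G_{\alpha0}=G_\alpha-(\im\lambda\cdot\alpha-\cL)\tilde U_\alpha,\qquad\tilde U_\alpha\in H^{k,k}.
\end{equation}

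Let $c\in\cZ$, fix $L$, and write $\sum_{\lambda\cdot\alpha=L}c_\alpha G_\alpha=(\im L-\cL)\psi$ with $\psi\in H^2$. By elliptic regularity $(\im L-\cL^0)\psi\in\mathcal S$. On one eigenspace of $J$ the symbol of $\im L-\cL^0$ has no zero, and on the other it has a simple zero on a circle. Since $\psi\in L^2$, the corresponding component of $\mathcal F(\im L-\cL^0)\psi$ vanishes on that circle. Dividing by the symbol, we see that $\psi\in\mathcal S$.

By \eqref{comp}, it follows that $G_L(c)=(\im L-\cL)\psi_L$ with $\psi_L\in H^{k,k}$. Hence
\[
(\im L+\delta-\cL)^{-1}G_L(c)=\psi_L-\delta(\im L+\delta-\cL)^{-1}\psi_L\to\psi_L\qquad\text{as }\delta\downarrow0 .
\]
The operator $J(\im L-\cL)=\im LJ+\cH$ is Hermitian, so $\langle\psi_L,J\overline{G_L(c)}\rangle$ is real. Thus the real quadratic form $\Gamma$ in \eqref{Gamma} vanishes on $\cZ$. For any $c\in\C^\cM$ we therefore have
\[
|\Gamma(c)|=|\Gamma(c)-\Gamma(c-\Pi c)|\le C|c|\,|\Pi c| .
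\]
Taking $c=a(z)$ and using (H13) gives \eqref{FGR}. \qed

\end{document}
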